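\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\T}{{\bf T}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\hS}{\hat{\Sigma}}
\newcommand{\Min}{{\mathcal M}}
\newcommand{\Ray}{{\mathcal R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}
\newtheorem*{qthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\theremark}{\Roman{remark}}
\newenvironment{chec}{\noindent{\bf Check.}\ }{\hfill$\diamondsuit$\medskip}

\begin{document}

\title[Minimal Orbits and Smooth Structures]{Minimal orbits, smooth
structures and topological integrability}
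\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Butler showed that the cotangent bundle of an exotic torus carries no
real-analytically completely integrable convex hamiltonian. This paper
removes integrability from the obstruction. It is proven that if
$\Sigma$ is any closed $n$-manifold, and the minimal orbits of a convex
hamiltonian fill an open subset of one supercritical energy level in
$T^*\Sigma$, then $\Sigma$ is diffeomorphic to $\T^n=\R^n/\Z^n$. Two
consequences are drawn when $b_1(\Sigma)\geq n$. First, $\Sigma$ is
diffeomorphic to $\T^n$ if the flow is topologically orbit equivalent
to a real-analytically integrable convex one. Second, the same is true
if the flow has $n-1$ continuous first integrals on the level whose
common level sets are finite over $\Sigma$.
\end{abstract}
\maketitle

\section{Introduction}
An exotic torus is a smooth manifold that is homeomorphic, but not
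diffeomorphic, to $\T^n$. Butler \cite{Butler} discovered that
real-analytic integrability can tell the two apart. In his argument the
standard smooth structure is supplied by a Liouville torus, and so it
comes from the smoothness of the first integrals. The present paper
shows that the standard structure can be recovered from an open set of
action-minimizing orbits alone. As a result, the smooth structure of
the configuration space constrains the \emph{topological} dynamics of
every convex hamiltonian.

\subsection{Minimal orbits} \label{ssec:min}
Throughout, $\Sigma$ is a closed, connected, smooth manifold of
dimension $n\geq2$ and $\pi$ is the footpoint projection. A smooth
function $H:T^*\Sigma\to\R$ is \emph{convex} if its sub-level sets are
compact and its fibrewise hessian is positive definite. A level
$S=H^{-1}(e)$ is \emph{supercritical} if $H\circ\eta_0<e$ for some
smooth closed $1$-form $\eta_0$. All high levels are supercritical, as
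is the unit co-sphere bundle of a riemannian metric.

Translation by $-\eta_0$ carries a supercritical level to the unit
co-sphere bundle of a Finsler metric, which need not be reversible. Up
to a change of time, the hamiltonian flow on $S$ is the geodesic flow
of this metric. Let $b=b_1(\Sigma)$ and let $\hS\to\Sigma$ be the
covering with deck group $H_1(\Sigma;\Z)/\textrm{torsion}=\Z^b$. For a
topological torus, $\hS$ is the universal cover.

\begin{definition}
An orbit in $S$ is \emph{minimal} if its geodesic, lifted to $\hS$,
minimizes length between any two of its points. The union of the
minimal orbits is denoted by $\Min$.
\end{definition}

The set $\Min$ is compact and invariant. It does not depend on
$\eta_0$, because closed $1$-forms become exact on $\hS$.

\subsection{Integrability on an energy level} \label{ssec:fgs}
Following \cite{Butler}, a hamiltonian flow on $E=S$ or $E=T^*\Sigma$
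is \emph{finitely geometrically semisimple} if $E$ is the disjoint
union of $\Gamma$ and $L$, where $\Gamma$ is a nowhere dense subcomplex
of a triangulation of $E$, and $L$ is a smooth bundle of invariant
lagrangian tori over a base whose components have finite fundamental
groups. Real-analytic complete integrability implies this property
\cite{Taimanov,Butler}.

Let us call a level $S$ finitely geometrically semisimple if the
property holds on $S$, or if it holds on $T^*\Sigma$ and $L\cap S$ is
dense in $S$. In the second case, density holds for a residual set of
regular levels, by the Kuratowski-Ulam theorem. An \emph{orbit
equivalence} is a homeomorphism that takes oriented orbits to oriented
orbits.

\subsection{Main Results}
Theorem 1 of \cite{Butler} says that a topological $n$-torus with a
finitely geometrically semisimple convex hamiltonian is diffeomorphic
to $\T^n$. The first result has no hypothesis on first integrals and
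none on the topology of $\Sigma$.

\begin{thm} \label{thm:main}
Let $S\subset T^*\Sigma$ be a supercritical level of a convex
hamiltonian. If $\Min$ has an interior point in $S$, then $\Sigma$ is
diffeomorphic to $\T^n$. In particular, over an exotic torus the
minimal orbits are nowhere dense in every supercritical level of every
convex hamiltonian.
\end{thm}

Since every geodesic of a flat torus is minimal, this characterizes
$\T^n$ among all closed smooth manifolds. The next two theorems are
deduced from it.

\begin{thm} \label{thm:oe}
Let $b_1(\Sigma)\geq n\geq3$ and let $S\subset T^*\Sigma$ be a
supercritical level of a convex hamiltonian. Suppose that $S$ is orbit
equivalent to a finitely geometrically semisimple, supercritical level
of a convex hamiltonian over some closed manifold $\Sigma_0$. Then
$\Sigma$ is diffeomorphic to $\T^n$.
\end{thm}

Butler's theorem is the case where $\Sigma=\Sigma_0$ is a topological
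torus and the orbit equivalence is the identity. Theorem \ref{thm:oe}
shows, for instance, that no geodesic flow on an exotic torus is orbit
equivalent to that of a flat metric or of a real-analytic Liouville
metric on $\T^n$.

The third result dispenses with smoothness of the integrals, with
involution, and with tameness of the singular set. Say that a subset of
$S$ is \emph{finite over $\Sigma$} if it meets each cotangent fibre in
a finite set. No uniform bound is required.

\begin{thm} \label{thm:c0}
Let $S\subset T^*\Sigma$ be a supercritical level of a convex
hamiltonian and let $\Phi:S\to\R^{n-1}$ be a continuous map that is
constant on orbits. If the level sets of $\Phi$ are finite over
$\Sigma$, then $b_1(\Sigma)\leq n$, with equality only if $\Sigma$ is
diffeomorphic to $\T^n$. It suffices that the level sets be finite over
$\Sigma$ for the values in some open set $W\subset\R^{n-1}$ that meets
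$\Phi(\Min)$.
\end{thm}

\begin{corollary} \label{cor:graphs}
Suppose that a non-empty open subset of $T^*\Sigma$ is covered by
graphs of Lipschitz closed $1$-forms, on each of which the convex
hamiltonian $H$ is constant. Then $\Sigma$ is diffeomorphic to $\T^n$.
In particular, only the standard torus admits a $C^0$-integrable convex
hamiltonian.
\end{corollary}

Here $C^0$-integrable means that $T^*\Sigma$ is foliated by such
graphs.

\subsubsection{Related work}
Taimanov \cite{Taimanov} proved that real-analytic integrability
implies $b_1\leq n$. Chen and Jiang \cite{CJ} and Liu, Liu and Zhang
\cite{LLZ} have recently shown that real-analytically integrable
geodesic flows have zero topological entropy. The topological
conclusions of \cite{Taimanov,CJ} concern only the homotopy type of
$\Sigma$.

The closest extensions of Butler's theorem are due to Sorrentino
\cite{So} and to Butler and Sorrentino \cite{BS}. In \cite[Theorem
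1.2]{BS} it is proven that $b_1\geq n$ forces $\Sigma$ to be $\T^n$
when there are $n$ integrals of class $C^2$, not necessarily in
involution, whose differentials are independent along an Aubry set.
Theorem \ref{thm:c0} allows the integrals to be continuous and, if they
are smooth, to be singular along the minimal orbits. Those authors
conjectured that independence on an open dense set would suffice.
Remark \ref{rem:ex} below shows that it does not.

Massart and Sorrentino \cite{MS} proved the last assertion of Corollary
\ref{cor:graphs} for surfaces. Arnaud \cite{Ar} showed that if the
Ma\~n\'e sets cover all of $T^*\Sigma$, then $T^*\Sigma$ is partitioned
into invariant lagrangian graphs. Arcostanzo, Arnaud, Bolle and
Zavidovique \cite{AABZ} studied hamiltonians on $T^*\T^n$ without
conjugate points. Developing an idea of Busemann, they constructed
graphs filled by periodic orbits. Near such a graph they related the
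flow to that of a riemannian metric, which is flat by the theorem of
Burago and Ivanov \cite{BI}.

Closing up minimizing loops and averaging near a periodic graph are
ideas that we take from \cite{Ar,AABZ}. In those papers every orbit is
minimizing, and in \cite{AABZ} the manifold is $\T^n$ from the outset.
What is new in the proof of Theorem \ref{thm:main} is the construction
of a whole periodic graph from an arbitrary open set of minimal orbits,
and the induction that identifies the manifold.

\subsubsection{Technical clarifications}
The proofs of Theorems \ref{thm:main} and \ref{thm:c0} use neither
smoothing theory nor symplectic rigidity. All three theorems hold in
dimension four. Question 2 of \cite{Butler} asks if an exotic torus can
carry a convex hamiltonian that is completely integrable with smooth
integrals. Theorem \ref{thm:c0} gives a negative answer when the level
sets of the integrals are finite over $\Sigma$. For arbitrary smooth
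integrals the question is not settled here.

\subsubsection{A sketch of the proofs}
Section \ref{sec:cal} recalls the facts about minimal geodesics that
are needed. In section \ref{sec:per} it is shown that an open set of
minimal orbits contains closed geodesics through every point of a small
ball, in every long homology class of some open cone. Sweeping one
closed geodesic along such families, $n-1$ times in succession,
produces a homologically essential map $\T^n\to\Sigma$. This map is
onto, and so closed geodesics of a single class fibre $\Sigma$. Section
\ref{sec:quot} equips the base of the fibration with a riemannian
metric all of whose geodesics are minimal. Theorem \ref{thm:main} then
follows by induction on $n$. Sections \ref{sec:oe} and \ref{sec:c0}
prove Theorems \ref{thm:oe} and \ref{thm:c0} by exhibiting an open set
of minimal orbits.

\section{Calibrations} \label{sec:cal}
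Subsections \ref{ssec:sn} and \ref{ssec:mm} are standard Aubry-Mather
theory \cite{Bangert,Mather,Fathi}, in a form suited to our purpose.

\subsection{The stable norm} \label{ssec:sn}
Let $|\cdot|$ be the Finsler norm of section \ref{ssec:min} and $G$ its
dual, so that $S=\{G=1\}$. Identify $S$ with the unit tangent bundle by
the Legendre transform. Let $\varphi_t$ be the geodesic flow and
$\gamma_v(t)=\pi\varphi_t(v)$. A curve and its lifts to $\hS$ are
denoted by the same letter. Write $\ell$ for length, $d$ for the
non-symmetric distance on $\hS$, and $x+a$ for the translate of
$x\in\hS$ by $a\in\Z^b$.

Fix an $\R^b$-valued closed $1$-form $\omega$ on $\Sigma$ whose
integral over a loop is the class of that loop in $\Z^b$. The
\emph{displacement} of a path is $[\gamma]=\int_\gamma\omega$. If the
path joins $x$ to $y$ in $\hS$, this is also written $[x,y]$. The
stable norm $\|a\|=\lim_m d(x,x+ma)/m$ extends to a convex, positively
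homogeneous function on $\R^b$ that is positive away from $0$. It
satisfies
\begin{equation} \label{eq:stable}
\|a\|\leq d(x,x+a),\qquad
\frac{\|[x,y]\|}{d(x,y)}\to1\quad\textrm{as }d(x,y)\to\infty .
\end{equation}
Let $K$ be the compact convex body of linear forms $c$ on $\R^b$ such
that $c\leq\|\cdot\|$. For $c\in\partial K$, let
$\Delta_c=\{h : c(h)=\|h\|=1\}$, which is non-empty.

\begin{definition}
A \emph{calibration} of class $c\in K$ is a function $w:\hS\to\R$ such
that $w(y)-w(x)\leq d(x,y)$ and $w(x+a)=w(x)+c(a)$. The \emph{defect}
of a path $\gamma$ from $x$ to $y$ is
$$\delta_w(\gamma)=\ell(\gamma)-w(y)+w(x)\geq0 .$$
A curve is \emph{calibrated} by $w$ if all its arcs have defect zero.
\end{definition}

The defect is additive and does not depend on the lift. Every $c\in K$
is the class of a calibration: for $y\in\hS$, \eqref{eq:stable} and the
triangle inequality show that
\begin{equation} \label{eq:w}
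w(x)=\sup_{a\in\Z^b}\big(c(a)-d(x,y+a)\big)
\end{equation}
is one, with $w(y)=0$. Calibrations are equi-Lipschitz. Hence they form
a compact set modulo constants, and there is a constant $C$, the same
for all of them, such that
\begin{equation} \label{eq:bdd}
|w(y)-w(x)-c([x,y])|\leq C .
\end{equation}

Let $\Ray$ be the set of $v\in S$ such that $\gamma_v|[0,\infty)$ is
minimizing in $\hS$. It is closed and forward invariant. Let
$R_c\subset\Ray$ be the set of $v$ for which this ray is calibrated by
some calibration of class $c$. The set $\{(c,v) : v\in R_c\}$ is
compact.

\subsection{Minimizing measures} \label{ssec:mm}
The rotation vector of an invariant probability measure $\mu$ is
$h(\mu)=\int\omega(v)\,\dd\mu$. Call $\mu$ \emph{$c$-minimizing} if
$c(h(\mu))=1$, and let $M_c$ be the union of the supports of the
$c$-minimizing measures.

\begin{lemma} \label{lem:basic}
Let $c\in\partial K$.
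\begin{enumerate}
\item If $w$ calibrates a unit-speed arc that ends at $x\in\Sigma$ and
one that starts at $x$, then the two arcs have the same tangent at $x$.
\item Every calibration of class $c$ calibrates every orbit in $M_c$.
If $z\in M_c$ and $v\in R_c$ have the same footpoint, then $v=z$.
\item $\Delta_c$ is the set of rotation vectors of $c$-minimizing
measures. The orbit closure of each $v\in R_c$ meets $M_c$. An ergodic
measure supported in $\Min$ has $\|h(\mu)\|=1$.
\item If the graph of a Lipschitz closed $1$-form lies in $S$, then a
primitive of the form is a calibration that calibrates the orbit of
each point of the graph.
\item Let $v_j\in R_{c_j}$ converge to $v$, and suppose that the
displacements $h_j$ of $\gamma_{v_j}|[0,t_j]$ satisfy
$\|h_j\|\to\infty$ and $h_j/\|h_j\|\to h$. Then $v\in R_{c'}$ for some
$c'\in\partial K$ with $c'(h)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
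(1) The concatenation is calibrated. It therefore minimizes length in
$\hS$ and has no corner.

(2) If $w$ has class $c$, then $w-c([x_0,\cdot\,])$ descends to
$\Sigma$. For any invariant $\mu$ this gives
\begin{equation} \label{eq:mean}
\int\delta_w(\gamma_v|[s,t])\,\dd\mu(v)=(t-s)\big(1-c(h(\mu))\big).
\end{equation}
The integrand is continuous and non-negative, so it vanishes on
$\supp\mu$ when $\mu$ is $c$-minimizing. The second assertion follows
from (1).

(3) Equation \eqref{eq:mean}, applied to all classes in $K$, shows that
$\|h(\mu)\|\leq1$ for every $\mu$. Given $h\in\Delta_c$, take
minimizing segments whose lengths tend to infinity and whose
displacements tend to $h$ in direction. By \eqref{eq:stable}, a weak
limit of their normalized arc-length measures is an invariant measure
with rotation vector $h$. By \eqref{eq:bdd}, the same construction
along the ray of $v\in R_c$ yields a $c$-minimizing measure. The last
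assertion follows from the ergodic theorem and \eqref{eq:stable}.

(4) The form has dual norm $1$, and it takes the value $1$ on its
Legendre dual vector field. So its primitive is a calibration, and the
integral curves of this field are calibrated.

(5) Pass to a subsequence with $c_j\to c'$; then $v\in R_{c'}$. By
\eqref{eq:bdd}, $c_j(h_j)=t_j+O(1)$, and $t_j/\|h_j\|\to1$ by
\eqref{eq:stable}.
\end{proof}

Call $v$ a \emph{Mather vector with direction $h$} if $\|h\|=1$, $v$
lies in the support of an invariant measure with rotation vector $h$,
and $[\gamma_v|[0,t]]/t\to h$. Such a vector lies in $M_c$ for every
$c\in K$ with $c(h)=1$.

\subsection{An open set of minimal orbits}
Let $U$ be the interior of $\Min$ in $S$. It is an invariant set.

\begin{lemma} \label{lem:U}
The interior of $\Ray$ equals $U$. Mather vectors are dense in $U$, and
every $v\in U$ lies in some $R_c$.
\end{lemma}

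\begin{proof}
If $v\in\Ray$ is forward recurrent, then each arc of $\gamma_v$ is a
limit of arcs of its forward half, so $v\in\Min$. Recurrent vectors are
dense in $S$ and $\Min$ is closed, which proves the first assertion.

Decompose the Liouville measure on $U$ into ergodic components. Almost
every $v\in U$ is generic for its component and lies in the support of
that component, which is contained in $\Min$. Such a $v$ is a Mather
vector by Lemma \ref{lem:basic}(3). Finally, $\bigcup_cR_c$ is closed
and contains all Mather vectors.
\end{proof}

The next lemma is a version of a known estimate of Berger-Kazdan type
for manifolds without conjugate points, see \cite{Croke}.

\begin{lemma} \label{lem:betti}
If $U\neq\emptyset$, then $b\geq n$.
\end{lemma}

\begin{proof}
In a parallel orthonormal frame along $\gamma_v$, the normal Jacobi
fields satisfy $Y''+RY=0$, where $R$ is symmetric of order $n-1$. For
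$v\in U$ there are no conjugate points, so Green's stable solution
$Z(t)$, with $Z(0)=I$, is defined and invertible. Moreover $Z'Z^{-1}$
is symmetric, and its trace is $u(\varphi_tv)$ for a bounded measurable
function $u$ on $U$ (see \cite{CI}). Put
$\psi(t)=\log\det Z(t)=\int_0^tu(\varphi_sv)\,\dd s$. The solution with
$Y(0)=0$, $Y'(0)=I$ is $Y(t)=Z(t)\int_0^t(Z^TZ)^{-1}\dd s$. Concavity
of $\log\det$ gives
$$\log\det Y(t)\geq(n-1)\log t+\psi(t)-\frac2t\int_0^t\psi(s)\,\dd s .$$
Average over $U$ with the normalized Liouville measure. The mean of
$\psi(t)$ is linear in $t$, so the last two terms cancel. By Jensen's
inequality, the mean of $\det Y(t)$ is at least $t^{n-1}$.

For $x\in\hS$, the map $(v,t)\mapsto\gamma_v(t)$ is injective on the
set of $v\in U$ over $x$ and $t>0$, since the geodesics are minimal.
Its jacobian is uniformly comparable to $\det Y(t)$. Balls of radius
$r$ in $\hS$ have volume $O(r^b)$. Integration over $0<t<r$ and over
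$\Sigma$ gives $r^n=O(r^b)$.
\end{proof}

\section{A periodic graph} \label{sec:per}
In this section and the next, it is assumed that $U\neq\emptyset$. For
$0\neq a\in\Z^b$, let
$$Q_a=\{v\in S\ :\ \varphi_{\|a\|}(v)=v,\ [\gamma_v|[0,\|a\|]]=a\},
\qquad P_a=Q_a\cap U .$$
Both sets are invariant, and they consist of Mather vectors with
direction $a/\|a\|$. The set $Q_a$ is compact, and $\pi$ is injective
on it by Lemma \ref{lem:basic}(2). So $\pi$ maps $P_a$ homeomorphically
onto its image. The main result of this section is

\begin{prop} \label{prop:per}
There is a primitive $a\in\Z^b$ such that $P_a$ is the graph of a
smooth unit vector field $X$ on $\Sigma$. The flow of $X$ is a free
action of the circle $\R/\|a\|\Z$. The Legendre dual $\eta$ of $X$ is a
closed $1$-form, and a primitive $w$ of $\eta$ is a calibration.
\end{prop}

The proof begins with a local closing lemma.

\begin{lemma} \label{lem:close}
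Let $v_0\in U$ be a Mather vector with direction $h$. There are a
neighbourhood $D$ of $x_0=\pi(v_0)$ and an open cone $\Omega\ni h$ such
that $D\subset\pi(P_a)$ for all sufficiently long
$a\in\Omega\cap\Z^b$.
\end{lemma}

\begin{proof}
Trivialize $S$ near $x_0$ and write $v_0=(x_0,\xi_0)$. Choose a
neighbourhood $D$ of $x_0$ and a closed disc $B\subset S^{n-1}$,
centred at $\xi_0$, with $D\times B\subset U$.

\begin{claim}
After $D$ is shrunk, there are an open cone $\Omega_1\ni h$ and an
$r>0$ such that no geodesic segment with initial vector in
$D\times\partial B$ has its displacement in
$V_1=\Omega_1\cap\{\|\cdot\|>r\}$.
\end{claim}

\begin{chec}
Otherwise there are segments whose initial vectors lie in $U$ and
converge to some $v\in\{x_0\}\times\partial B$, and whose displacements
tend to infinity in the direction $h$. By Lemmas \ref{lem:U} and
\ref{lem:basic}(5), $v\in R_c$ with $c(h)=1$. Then $v_0\in M_c$, so
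$v=v_0$ by Lemma \ref{lem:basic}(2). This is absurd.
\end{chec}

There is a constant $C_1$ such that any $y,y'\in\hS$ are joined by a
path along which $[y,\cdot\,]$ stays within $C_1$ of the line segment
from $0$ to $[y,y']$. To see this, pass through the translates of $y$
by a chain of lattice points that follows the segment. Choose a narrow
open convex cone $\Omega_0\ni h$ and a large $s$, so that the
$C_1$-neighbourhood of the convex set $V_0=sh+\Omega_0$ lies in $V_1$.
The set $V_0$ contains all sufficiently long vectors of a still
narrower open cone $\Omega\ni h$. In particular, it contains
$[\gamma_{v_0}|[0,t_0]]$ for some $t_0>0$. Shrink $D$ so that this
remains true when $v_0$ is replaced by $(x,\xi_0)$, $x\in D$.

Let $x\in D$, lifted to $\hS$, and let $a\in V_0\cap\Z^b$. Put
$$E=\{\gamma_v(t)\ :\ v\in\{x\}\times\intr B,\ t>0\}\subset\hS .$$
These geodesics have no conjugate points, so $E$ is open. Since
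$d(x,\gamma_v(t))=t$, the frontier of $E$ lies on the rays that issue
from $\{x\}\times\partial B$. Join $\gamma_{(x,\xi_0)}(t_0)\in E$ to
$x+a$ by a path along which $[x,\cdot\,]$ stays in $V_1$. By the claim,
this path misses the frontier of $E$. Hence $x+a=\gamma_v(t)$ for some
$v\in U$ over $x$ and some $t>0$.

By Lemma \ref{lem:U}, $v\in R_c$ for some $c$. Therefore
$t=c(a)\leq\|a\|\leq t$. In $\Sigma$, the calibrated arc
$\gamma_v|[0,t]$ both starts and ends at $x$, so $\varphi_t(v)=v$ by
Lemma \ref{lem:basic}(1). Thus $v\in P_a$.
\end{proof}

Applying Lemma \ref{lem:close} at the points of $P_a$, and taking a
finite subcover, one obtains the following statement.
\begin{itemize}
\item[($*$)] If $Y\subset\pi(P_a)$ is compact, then
$Y\subset\pi(P_{a'})$ for all sufficiently long $a'\in\Z^b$ in some
open cone about $a$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:per}]
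For $k=1,\ldots,n$ we construct linearly independent
$a_1,\ldots,a_k\in\Z^b$ and a continuous map
$f_k:\T^k\to\pi(P_{a_k})$ that sends the $i$-th coordinate circle to a
loop of class $a_i$.

By Lemmas \ref{lem:U} and \ref{lem:close}, some $P_{a_1}$ is non-empty.
Let $f_1$ parameterize one of its closed geodesics. Suppose that $f_k$
is given and $k<n$. Then $k<b$ by Lemma \ref{lem:betti}. So ($*$)
provides a class $a_{k+1}$, outside the span of $a_1,\ldots,a_k$, such
that $f_k(\T^k)\subset\pi(P_{a_{k+1}})$. Let $\sigma$ be the inverse of
$\pi|P_{a_{k+1}}$ and define
$$f_{k+1}(\theta,s)=\pi\,\varphi_{s\|a_{k+1}\|}\,\sigma(f_k(\theta)),
\qquad(\theta,s)\in\T^k\times\R/\Z .$$
This map has the required properties.

Choose $\alpha_1,\ldots,\alpha_n\in H^1(\Sigma;\R)$ with
$\alpha_i(a_j)=\delta_{ij}$. Their cup product pulls back under $f_n$
to a generator of $H^n(\T^n;\R)$. The complement of a point in $\Sigma$
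has no real cohomology in degree $n$, so $f_n$ is onto. Therefore
$P=P_{a_n}$ is a continuous graph over all of $\Sigma$.

Let $a$ be the primitive vector on the ray through $a_n$. By ($*$) with
$Y=\Sigma$, $P_{ma}$ is a graph over $\Sigma$ for all large $m$. Choose
$c\in K$ with $c(a)=\|a\|$. All of these graphs lie in $M_c$, on which
$\pi$ is injective, so they all equal $P$. Comparison of $m$ and $m+1$
shows that $P=P_a$.

Let $X$ be the vector field with graph $P$. Then $\xi=\|a\|X(x)$ is a
continuous solution of $\exp_x\xi=x+a$. Since there are no conjugate
points along $P$, the implicit function theorem shows that $X$ is
smooth. Its flow has period $\|a\|$. An orbit with isotropy of order
$k$ would make $a$ divisible by $k$, so the action is free.

Let $w$ be a calibration of class $c$ and let $\gamma$ be the orbit of
$X$ with $\gamma(0)=x$. Since $w$ calibrates $\gamma$,
$$w(\gamma(s))-d(y,\gamma(s))\leq w(y)\leq w(\gamma(-s))+d(\gamma(-s),y),$$
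with equality at $y=x$. For small $s>0$ both bounds are smooth near
$x$, with differential $\eta(x)$ at $x$. Hence $\dd w=\eta$.
\end{proof}

\section{The space of periodic orbits} \label{sec:quot}
Keep the notation of Proposition \ref{prop:per}. Let $N$ be the
quotient of $\Sigma$ by the circle action, and let $\hat N$ be the
quotient of $\hS$ by the flow of $X$. Then $N$ is a closed
$(n-1)$-manifold, and $\hat N\to N$ is a covering whose group
$\Z^b/\Z a$ is free abelian. Since $Xw=1$, the projection and $w$
together give a diffeomorphism
\begin{equation} \label{eq:prod}
\hS\cong\hat N\times\R .
\end{equation}
Under it $X=\partial/\partial w$, and $a$ acts by adding $\|a\|$ to
$w$.

\subsection{The averaged metric}
Let $J(x,q)=q(X(x))$. The hamiltonian flow $\chi_t$ of $J$ is the lift
of the circle action to $T^*\Sigma$. Because $\eta$ is closed, the
substitution $p=\eta+\e q$ multiplies the symplectic form by $\e$. It
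therefore conjugates the flow of $G$ to that of
\begin{equation} \label{eq:Ge}
G_\e(x,q)=\frac{G(x,\eta+\e q)-1}{\e}=J+\e A+O(\e^2),\qquad
A=\tfrac12\,\partial_p^2G(x,\eta)(q,q).
\end{equation}
The remainder is $O(\e^2)$, with its derivatives, on compact sets. As
$G$ is homogeneous of degree one, all orbits of this flow project to
unit-speed geodesics.

The quadratic form $A$ is non-negative with kernel $\R\eta$, and
$J(\eta)=1$. So $A$ is positive definite on the invariant sub-bundle
$J^{-1}(0)$, and the same is true of its average $\bar A$ over $\chi$.
Thus $\bar A$ descends to $J^{-1}(0)/S^1=T^*N$ as the kinetic energy of
a riemannian metric $g$ on $N$. The orbits of $\bar A$ in $J^{-1}(0)$
project to the geodesics of $g$.

\begin{lemma} \label{lem:avg}
Let $\sigma:\R\to\hat N$ be a geodesic of $g$ with speed $s$ and let
$x\in\hS$ lie over $\sigma(0)$. For small $\e>0$ there is a minimal
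unit-speed geodesic $\gamma_\e$, with $\gamma_\e(0)=x$, such that
uniformly for $0\leq t\leq2/\e$:
\begin{enumerate}
\item the projection of $\gamma_\e(t)$ to $\hat N$ is within $O(\e)$ of
$\sigma(\e t)$;
\item $\delta_w(\gamma_\e|[0,t])=\frac12s^2\e^2t+O(\e^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_0\in J^{-1}(0)$ be the covector at $x$ that corresponds to
$\sigma'(0)$, so that $\bar A(z_0)=s^2/2$. Let $z_\e(t)$ be its orbit
under $G_\e$ and let $\gamma_\e=\pi z_\e$. The initial vector of
$\gamma_\e$ tends to $X(x)$, which lies in the \emph{open} set $U$. So
$\gamma_\e$ is minimal for small $\e$.

By \eqref{eq:Ge}, $\zeta_\e(t)=\chi_{-t}z_\e(t)$ is an orbit of the
time-periodic hamiltonian $\e A\circ\chi_t+O(\e^2)$. Let $\zeta$ be the
orbit of $z_0$ under $\bar A$; it stays in a compact set. The
first-order averaging theorem \cite[Chapter 2]{SVM} states that
solutions of $\dot z=\e f(z,t)+O(\e^2)$, with $f$ smooth and periodic
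in $t$, stay within $O(\e)$ of the corresponding bounded solutions of
the averaged equation for times $O(1/\e)$. Hence
$$z_\e(t)=\chi_t\,\zeta(\e t)+O(\e),\qquad0\leq t\leq2/\e .$$
Since $\chi_t$ preserves the projection to $N$, this proves (1) in $N$,
and then in $\hat N$ by lifting.

Put $p=\eta+\e q$, where $z_\e=(\gamma_\e,q)$. The velocity of
$\gamma_\e$ is $\partial_pG(p)$. By Euler's identity and Taylor's
formula, the defect accumulates at the rate
$$1-\eta(\partial_pG(p))=G(\eta)-G(p)-\partial_pG(p)\cdot(\eta-p)
=\e^2A(z_\e(t))+O(\e^3).$$
The mean of $A(z_\e(t))$ over any one period of $\chi$ is
$\bar A(z_0)+O(\e)$. Summing over the complete periods in $[0,t]$, and
bounding the remaining piece by $O(\e^2)$, one obtains (2).
\end{proof}

\begin{prop} \label{prop:N}
Every geodesic of $g$ is minimizing in $\hat N$.
\end{prop}

\begin{proof}
Let $\sigma$ be a geodesic with speed $s$. Let $\tilde\sigma$, with
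speed $\tilde s$, be a geodesic whose restriction to $[0,1]$ is a
shortest path from $\sigma(0)$ to $\sigma(1)$. It must be shown that
$s\leq\tilde s$. Let $\gamma_\e$ and $\tilde\gamma_\e$ be given by
Lemma \ref{lem:avg}, with the same initial point $x$, and put
$$\tilde y=\tilde\gamma_\e(1/\e),\qquad y=\gamma_\e(1/\e+1).$$
Both points project to within $O(\e)$ of $\sigma(1)$. Both geodesics
have defect $O(\e)$ up to these points, so $w(y)-w(\tilde y)=1+O(\e)$.

Use \eqref{eq:prod} and a chart about $\sigma(1)$ to join $\tilde y$ to
$y$, in unit time, by a straight segment $\beta$. Its velocity is
$X+O(\e)$. The function $v\mapsto|v|-\eta(v)$ is non-negative, is
smooth near $X$, vanishes at $X$ and is periodic in $w$. It follows
that $\delta_w(\beta)=O(\e^2)$.

The arc $\gamma_\e|[0,1/\e+1]$ is a shortest path from $x$ to $y$, so
it has the least defect among such paths. Comparison with
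$\tilde\gamma_\e|[0,1/\e]$ followed by $\beta$ gives
$$\tfrac12s^2\e\leq\tfrac12\tilde s^2\e+O(\e^2).$$
Divide by $\e$ and let $\e\to0$.
\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n=2$, then $N$ is a circle. Let $n>2$ and assume the theorem in
dimension $n-1$. The maximal free abelian cover of $N$ covers $\hat N$,
so by Proposition \ref{prop:N} every geodesic of $(N,g)$ is minimal.
In either case, then, $N$ is diffeomorphic to $\T^{n-1}$.

The form $\eta$ is closed and $\eta(X)=1$, so it is a flat connection
on the principal circle bundle $\Sigma\to N$. The Euler class of this
bundle is therefore a torsion element of $H^2(\T^{n-1};\Z)$, hence
zero. So the bundle is smoothly trivial and $\Sigma$ is diffeomorphic
to $\T^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graphs}]
By convexity, $H$ takes two values $e<e'$ on the given open set. The
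level $e$ contains the graph of a Lipschitz closed form, and this form
is a uniform limit of smooth closed forms. So $S=H^{-1}(e')$ is
supercritical. By Lemma \ref{lem:basic}(4), the open set meets $S$
inside $\Min$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Orbit Equivalence} \label{sec:oe}
An orbit equivalence does not preserve length, so there is no {\it a
priori} reason for it to preserve minimality. It does preserve
displacement up to a bounded error. The point of this section is that,
for a finitely geometrically semisimple flow, displacement alone
locates an open set of tori. Two known theorems are used.

\begin{qthm}[Abouzaid, Kragh \cite{Ab,Kr}]
A closed, connected, exact lagrangian submanifold of the cotangent
bundle of a closed connected manifold has vanishing Maslov class, and
its projection to the base is a homotopy equivalence.
\end{qthm}

\begin{qthm}[{\cite{BP}, \cite[Theorem 3]{Butler}}]
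Let $F$ be a closed lagrangian submanifold of a level set of a convex
hamiltonian. If the Maslov class of $F$ vanishes and every point of $F$
is non-wandering for the flow on $F$, then $\pi|F$ is a smooth covering
map.
\end{qthm}

Call a vector of $\R^b$ \emph{irrational} if it lies in no proper
rational subspace.

\begin{prop} \label{prop:model}
Let $S_0\subset T^*\Sigma_0$ be a finitely geometrically semisimple,
supercritical level of a convex hamiltonian, where
$b=b_1(\Sigma_0)\geq n=\dim\Sigma_0$. There is a family of invariant
tori $F\subset S_0$, with vectors $h_F\neq0$, such that
\begin{enumerate}
\item the closure of the union of the tori has an interior point;
\item every forward orbit in $F$ is dense in $F$;
\item if the displacements of a sequence of orbit segments tend to
infinity in the direction $h_F$, then their initial vectors accumulate
only on $F$.
\end{enumerate}
\end{prop}

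\begin{proof}
The first step is Taimanov's argument \cite{Taimanov}. Only finitely
many simplices of the triangulation meet $S_0$, so only finitely many
components $L_i$ of $L$ do. Let $A_i\subset\R^b$ be the rational
subspace spanned by the image of $\pi_1(L_i)$. The base of $L_i$ has a
finite fundamental group, so $A_i$ is also spanned by the image of
$\pi_1(F)$ for any fibre $F\subset L_i$. If a linear form $c$ vanishes
on $A_i$, then $\pi^*(c\circ\omega)$ has a primitive on $L_i$. This
primitive is bounded on each open simplex, because the closed simplex
is compact and simply connected. It follows that the displacements of
all paths in $L_i\cap S_0$ lie within a bounded distance of $A_i$.

Call $L_i$ \emph{essential} if $A_i=\R^b$. In this case $b=n$, and for
each fibre $F\subset L_i\cap S_0$ the map
$H^1(\Sigma_0;\R)\to H^1(F;\R)$ is an isomorphism. A translate of $F$
by a closed $1$-form is therefore exact. The hamiltonian flow on $F$ is
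linear by the Liouville-Arnold theorem, so it has no wandering points.
The two theorems above now show that $F$ is the graph of a smooth
closed $1$-form. By Lemma \ref{lem:basic}(4), $F\subset R_c$, where $c$
is the class of this form.

Consider orbit segments whose displacements tend to infinity in an
irrational direction $h$, $\|h\|=1$, and whose initial vectors converge
to $v$. Since $L\cap S_0$ is dense, the initial vectors may be moved
into $L$ without changing $h$ or $v$. Along a subsequence they then lie
in one $L_i$. The first step gives $h\in A_i$, so $L_i$ is essential.
Minimizing segments exist in every direction, so this proves that some
$L_i$ is essential. Together with Lemma \ref{lem:basic}(5), it also
proves that
\begin{equation} \label{eq:vc}
v\in R_c\quad\textrm{for some $c\in\partial K$ with }c(h)=1 .
\end{equation}

Fix an essential $L_i$. The fibres in $L_i\cap S_0$ are parameterized
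by an $(n-1)$-manifold. After the change of time, Haar measure on a
fibre $F$ gives an invariant probability measure with support $F$. Its
rotation vector $h_F$ depends continuously on $F$ and is proportional
to the frequency vector of $F$. As the orbits in $F$ are calibrated,
$\|h_F\|=1$. Thus $F\subset M_c$ whenever $c\in K$ and $c(h_F)=1$.
Since $F$ projects onto $\Sigma_0$, Lemma \ref{lem:basic}(2) gives
\begin{equation} \label{eq:RF}
R_c=F\quad\textrm{whenever $c\in K$ and }c(h_F)=1 .
\end{equation}
In particular, $F\mapsto h_F$ is an injection into the $(n-1)$-sphere
$\{\|h\|=1\}$. It is an open map by invariance of domain. So the fibres
with irrational $h_F$ are dense in $L_i\cap S_0$. They satisfy (1) and
(2), and (3) follows from \eqref{eq:vc} and \eqref{eq:RF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oe}]
Let $\kappa:S\to S_0$ be the orbit equivalence. Then $\dim\Sigma_0=n$.
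Since $n\geq3$, the projections of $S$ and $S_0$ induce isomorphisms of
fundamental groups. So $\kappa$ identifies the deck groups of $\hS$ and
$\hS_0$, and it lifts to an equivariant homeomorphism of the
corresponding covers of $S$ and $S_0$. Two continuous equivariant maps
from such a cover to $\R^b$ differ by a bounded function. Hence the
displacements of an orbit segment and of its image under $\kappa$
differ by a bounded amount.

Let $F$ be one of the tori of Proposition \ref{prop:model}. Choose
minimizing segments in $\hS$ whose displacements tend to infinity in
the direction $h_F$. An accumulation point $v$ of their initial vectors
lies in $\Ray$, and $\kappa(v)\in F$ by (3). As $\Ray$ is closed and
forward invariant, (2) gives $\kappa^{-1}(F)\subset\Ray$. By (1),
$\Ray$ has an interior point. Lemma \ref{lem:U} and Theorem
\ref{thm:main} complete the proof.
\end{proof}

\section{Continuous first integrals} \label{sec:c0}
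Let $\Phi$ and $W$ be as in Theorem \ref{thm:c0}, and assume that
$b\geq n$. It must be shown that $\Sigma$ is diffeomorphic to $\T^n$.

\subsection{The integrals as functions of the cohomology class}
The next lemma uses only the continuity and invariance of $\Phi$. For
related results on smooth commuting hamiltonians, see \cite{So,Za}.

\begin{lemma} \label{lem:Psi}
For each $c\in\partial K$, the set $R_c$ projects onto $\Sigma$ and
$\Phi$ takes a single value $\Psi(c)$ on it. The map
$\Psi:\partial K\to\R^{n-1}$ is continuous and its image contains
$\Phi(\Min)$.
\end{lemma}

\begin{proof}
Choose a recurrent $z\in M_c$ and a point $y\in\hS$ over $\pi(z)$, and
define $w$ by \eqref{eq:w}. The orbit of $z$ is calibrated, so its
close returns give $a'_j\in\Z^b$ with $c(a'_j)\to\infty$ and
$d(y,y+a'_j)-c(a'_j)\to0$. Let $x\in\hS$. Adding suitable $a_j'$ to a
maximizing sequence in \eqref{eq:w}, one obtains $a_j$ such that
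$$c(a_j)\to\infty,\qquad c(a_j)-d(x,y+a_j)\to w(x).$$
The minimizing segments from $x$ to $y+a_j$ thus have lengths that tend
to infinity and defects that tend to zero. Along a subsequence, their
initial vectors converge to some $v\in R_c$ over $x$. Their terminal
vectors converge to $z$, by Lemma \ref{lem:basic}(1). Therefore
$\Phi(v)=\Phi(z)$.

If $x$ lies over the footpoint of $z'\in M_c$, then $v=z'$. So $\Phi$
is constant on $M_c$, and by Lemma \ref{lem:basic}(3) it is constant on
$R_c$. The map $\Psi$ is continuous because
$\{(c,v):v\in R_c\}$ is compact. Finally, the closure of an orbit in
$\Min$ carries an ergodic measure, which is $c$-minimizing for some $c$
by Lemma \ref{lem:basic}(3).
\end{proof}

\begin{lemma} \label{lem:fib}
Each fibre of $\Psi$ over $W$ is a finite disjoint union of compact
convex sets.
\end{lemma}

\begin{proof}
Let $\Psi(c)\in W$.

\begin{claim}
If $c'$ is sufficiently near $c$ and $\Psi(c')=\Psi(c)$, then
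$\Delta_c\subset\Delta_{c'}$.
\end{claim}

\begin{chec}
By Lemma \ref{lem:basic}(3) and the ergodic decomposition, there are
finitely many Mather vectors $z_i\in M_c$ whose directions $h_i$
affinely span the affine hull of $\Delta_c$. Let $c_j\to c$ with
$\Psi(c_j)=\Psi(c)$. Fix $i$ and choose $v_j\in R_{c_j}$ over
$\pi(z_i)$. Each accumulation point of $v_j$ lies in $R_c$, so
$v_j\to z_i$. But the $v_j$ and $z_i$ lie in one cotangent fibre and in
one level set of $\Phi$, and this intersection is finite. So $v_j=z_i$
for large $j$. Then $c_j(h_i)=1$ by \eqref{eq:bdd}. As this holds for
each $i$, $c_j=1$ on $\Delta_c$ for large $j$.
\end{chec}

Suppose that $\Delta_c\cap\Delta_{c'}\neq\emptyset$. The segment from
$c$ to $c'$ lies in $\partial K$ and its points share a minimizing
measure, so $\Psi$ is constant on it. At each interior point $c''$ of
the segment, $\Delta_{c''}=\Delta_c\cap\Delta_{c'}$. The claim, applied
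at both ends, shows that $\Delta_c=\Delta_{c'}$.

It follows that, for any $h\in\Delta_c$,
$$\{c' : \Delta_{c'}=\Delta_c\}=\{c'\in K : c'(h)=1\}.$$
This is a compact convex subset of the fibre through $c$. By the claim
it is also open in that fibre. Since the fibre is compact, it is a
disjoint union of finitely many such sets.
\end{proof}

\subsection{A dimension count}
Three classical facts about compact metric spaces are needed
\cite{HW}. A continuous finite-to-one map does not lower dimension. A
$k$-dimensional compact subset of a $k$-manifold has an interior point.
If a compact pair $(Y,Y')$ has non-zero \v Cech cohomology in degree
$k$, then $\dim Y\geq k$.

\begin{prop} \label{prop:dim}
The set $\Psi(\partial K)\cap W$ has an interior point in $\R^{n-1}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Psi} there is a closed ball $B\subset W$ centred at a
value of $\Psi$. Put $V=\Psi^{-1}(B)$ and $V'=\Psi^{-1}(\partial B)$.
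Then $V-V'$ is a non-empty open subset of the $(b-1)$-sphere
$\partial K$, so
$$\check H^{b-1}(V,V')=H_c^{b-1}(V-V')\neq0 .$$
Collapse each component of each fibre of $\Psi|V$ to a point. The
result is a compact metric pair $(Y,Y')$. By Lemma \ref{lem:fib} the
collapsed sets are convex, so the Vietoris-Begle theorem
\cite[Section 6.9]{Sp} shows that $(Y,Y')$ and $(V,V')$ have the same
\v Cech cohomology. Hence $\dim Y\geq b-1\geq n-1$. By the same lemma,
the induced map $Y\to B$ is finite-to-one. Its image therefore has
dimension $n-1$, and so has an interior point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c0}]
The map $\Theta=(\pi,\Phi):\Phi^{-1}(W)\to\Sigma\times W$ is a
continuous finite-to-one map of $(2n-1)$-manifolds. By Lemma
\ref{lem:Psi} and Proposition \ref{prop:dim}, the image of $\Ray$
contains a non-empty open set $O_0$.

Suppose that $\Ray$ is nowhere dense. We construct pairwise disjoint
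closed balls $B_k\subset\Phi^{-1}(W)-\Ray$ and non-empty open sets
$O_k$ such that
$$O_k\subset\Theta(B_k)\subset O_{k-1},\qquad k\geq1 .$$
The open set $\Theta^{-1}(O_{k-1})$ contains a point of $\Ray$, and
this point lies in none of $B_1,\ldots,B_{k-1}$. Near it there is a
ball $B_k\subset\Theta^{-1}(O_{k-1})$ that misses $\Ray$ and the
earlier balls. The set $\Theta(B_k)$ has dimension $2n-1$, so its
interior $O_k$ is non-empty.

The nested compact sets $\Theta(B_k)$ have a common point. This point
has a pre-image in every $B_k$, which contradicts finiteness. So $\Ray$
has an interior point. By Lemma \ref{lem:U} and Theorem \ref{thm:main},
$\Sigma$ is diffeomorphic to $\T^n$; in particular $b=n$.
\end{proof}

\begin{remark} \label{rem:ex}
Finiteness over $\Sigma$ cannot be replaced by independence on an open
dense set, even for real-analytic integrals. Let $\Sigma$ be the
riemannian product of a hyperbolic surface of genus $k\geq2$ and the
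round $2$-sphere. The energy and the three components of the angular
momentum of the sphere are four real-analytic integrals, and they are
independent wherever both components of the velocity are non-zero. Here
$n=4$ and $b_1=2k\geq4$, but $\Sigma$ is not a torus. The generic level
sets meet the cotangent fibres in circles. This example shows that the
conjecture in the remark after Theorem 1.1 of \cite{BS} needs an
additional hypothesis.
\end{remark}

\section{Conclusion}
An open set of minimal orbits determines the configuration space up to
diffeomorphism, and the integrability hypotheses considered here serve
only to produce such a set. The proof depends on a graph of periodic
orbits, which a small perturbation of the hamiltonian typically
destroys. By KAM theory, however, a set of minimal orbits of positive
measure survives small perturbations of a flat metric. This suggests

\begin{question}
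If $\Min$ has positive Liouville measure, must $\Sigma$ be
diffeomorphic to $\T^n$?
\end{question}

The proof of Lemma \ref{lem:betti} shows that at least
$b_1(\Sigma)\geq n$ in this case. Theorem \ref{thm:oe}, together with
\cite{CJ,LLZ}, also makes it natural to ask how complicated the
dynamics over an exotic torus has to be.

\begin{question}
Does every geodesic flow on an exotic torus have positive topological
entropy?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ab} M. Abouzaid, \emph{Nearby Lagrangians with vanishing
Maslov class}, Invent. Math. 189 (2012), 251--313.

\bibitem{AABZ} M. Arcostanzo, M.-C. Arnaud, P. Bolle and M.
Zavidovique, \emph{Tonelli Hamiltonians without conjugate points and
$C^0$ integrability}, Math. Z. 280 (2015), 165--194.

\bibitem{Ar} M.-C. Arnaud, \emph{A certain minimization property
implies a certain integrability}, arXiv:1005.3134.

\bibitem{Bangert} V. Bangert, \emph{Minimal geodesics}, Ergodic Theory
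Dynam. Systems 10 (1990), 263--286.

\bibitem{BP} M. Bialy and L. Polterovich, \emph{Hamiltonian systems,
Lagrangian tori and Birkhoff's theorem}, Math. Ann. 292 (1992),
619--627.

\bibitem{BI} D. Burago and S. Ivanov, \emph{Riemannian tori without
conjugate points are flat}, Geom. Funct. Anal. 4 (1994), 259--269.

\bibitem{Butler} L. T. Butler, \emph{The Maslov cocycle, smooth
structures and real-analytic complete integrability}, Amer. J. Math.
131 (2009), 1311--1336.

\bibitem{BS} L. T. Butler and A. Sorrentino, \emph{Weak
Liouville-Arnol$'$d theorems and their implications}, Comm. Math. Phys.
315 (2012), 109--133; arXiv:1011.0172.

\bibitem{CJ} X. Chen and X. Jiang, \emph{A proof of the analytic
entropy conjecture}, arXiv:2610.14065.

\bibitem{CI} G. Contreras and R. Iturriaga, \emph{Convex Hamiltonians
without conjugate points}, Ergodic Theory Dynam. Systems 19 (1999),
901--952.

\bibitem{Croke} C. Croke, \emph{Volumes of balls in manifolds without
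conjugate points}, Internat. J. Math. 3 (1992), 455--467.

\bibitem{Fathi} A. Fathi, \emph{Weak KAM theorem in Lagrangian
dynamics}, lecture notes, 2008.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory},
Princeton University Press, 1941.

\bibitem{Kr} T. Kragh, \emph{Parametrized ring-spectra and the nearby
Lagrangian conjecture}, with an appendix by M. Abouzaid, Geom. Topol.
17 (2013), 639--731.

\bibitem{LLZ} F. Liu, X. Liu and X. Zhang, \emph{Analytic Liouville
integrable geodesic flow has zero entropy}, arXiv:2610.16640.

\bibitem{MS} D. Massart and A. Sorrentino, \emph{Differentiability of
Mather's average action and integrability on closed surfaces},
Nonlinearity 24 (2011); arXiv:0907.2055.

\bibitem{Mather} J. N. Mather, \emph{Action minimizing invariant
measures for positive definite Lagrangian systems}, Math. Z. 207
(1991), 169--207.

\bibitem{SVM} J. A. Sanders, F. Verhulst and J. Murdock,
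\emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed.,
Springer, 2007.

\bibitem{So} A. Sorrentino, \emph{On the integrability of Tonelli
Hamiltonians}, Trans. Amer. Math. Soc. 363 (2011), 5071--5089.

\bibitem{Sp} E. H. Spanier, \emph{Algebraic Topology}, McGraw-Hill,
1966.

\bibitem{Taimanov} I. A. Taimanov, \emph{Topological obstructions to
integrability of geodesic flows on non-simply-connected manifolds},
Math. USSR-Izv. 30 (1988), 403--409.

\bibitem{Za} M. Zavidovique, \emph{Weak KAM for commuting
Hamiltonians}, Nonlinearity 23 (2010), 793--808.

\end{thebibliography}

\end{document}
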